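\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\operatorname{sp}}
\newcommand{\Spq}{\operatorname{sp}_{\mathrm{rat}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title[Tangle replacements and the link splitting spectral sequence]{Tangle Replacements and the Collapse of the Link Splitting Spectral Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Batson and Seed bounded the number of crossing changes needed to split a link by the length of the longest differential in a spectral sequence starting at Khovanov homology. We prove that in characteristic $2$ the same length bounds the number of rational tangle replacements needed to split the link, which can be much smaller. Both bounds are attained for every value, so the spectral sequence can collapse arbitrarily late. We also show that replacing a trivial tangle whose $n$ strands have distinct weights, however complicated the replacement, moves the collapse by at most $6n(n-1)$ pages.
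\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the topology that has been extracted from Khovanov homology \cite{Kh} comes from spectral sequences. Batson and Seed \cite{BS} found one that runs from the homology of a link to the homology of the split union of its components. They used it to detect the unlink and to bound the splitting number $\Sp(L)$, the least number of crossing changes between different components that split $L$ completely. The detection result has since been taken much further by Xie and Zhang \cite{XZ} and by Lipshitz and Sarkar \cite{LS}, and other bounds on $\Sp(L)$ have been found \cite{CFP,CCZ}. In this paper we strengthen the bound that comes from the spectral sequence, and show that the result is optimal.

Throughout, $R$ is a nonzero commutative ring, and each component $c$ of a link $L$ carries a weight $w_c\in R$. The spectral sequence has pages $(E_j,d_j)$ with $E_1=Kh(L;R)$. Let $b(L,w)$ be the largest $j$ with $d_j\neq0$, or $0$ if there is none. We call $w$ \emph{generic} if $w_c-w_d$ is invertible whenever $c\ne d$.

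\begin{theorem}[Batson--Seed {\cite[Theorem 1.2]{BS}}]\label{BSThm}
If $w$ is generic, then $b(L,w)\le\Sp(L)$.
\end{theorem}

Suppose that a ball meets $L$ in a trivial (boundary-parallel) tangle with $n$ arcs. An \emph{$n$-strand replacement} substitutes for it any other trivial tangle that joins the endpoints in the same pairs. The new link inherits the weights. A $2$-strand replacement is what is usually called a proper rational replacement. The \emph{rational splitting number} $\Spq(L)$ is the least number of $2$-strand replacements, each involving two different components, that split $L$ completely.

A crossing change is a replacement of this kind, so $\Spq(L)\le\Sp(L)$. The gap can be arbitrarily large: the torus link $T(2,2k)$ has $\Sp=k$ and $\Spq=1$.

\begin{theorem}\label{RationalThm}
Let $L'$ be obtained from $L$ by a $2$-strand replacement on arcs whose weights differ by a unit. Then $|b(L,w)-b(L',w)|$ is at most $1$ if $2=0$ in $R$, and at most $3$ for every $R$. In particular, if $2=0$ in $R$ and $w$ is generic, then
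\[ b(L,w)\le\Spq(L). \]
\end{theorem}

The last inequality is false over $\Q$; see \S\ref{sec:ex}. The values of $b$ in the computations of \cite{BS} are all very small, and to our knowledge it was not known whether $b$ is bounded. It is not, and neither Theorem~\ref{BSThm} nor the last inequality can be improved at any value.

\begin{theorem}\label{SharpThm}
For every $k\ge1$ there is a link $M_k$ with two unknotted components such that, for every $R$ and every generic $w$,
\[ b(M_k,w)=\Spq(M_k)=\Sp(M_k)=k. \]
\end{theorem}

Rational tangles are special because their closures have thin homology. That is no longer true with more strands, but a uniform bound persists.

\begin{theorem}\label{TrivialThm}
Let $R$ be a field, and let $L'$ be obtained from $L$ by an $n$-strand replacement on arcs with pairwise distinct weights. Then
\[ |b(L,w)-b(L',w)|\le 6n(n-1). \]
\end{theorem}

\begin{corollary}\label{BridgeCor}
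Let $R$ be a field and $w$ generic. If $L$ has $m$ components and bridge number $m$, for instance if $L$ is the closure of a pure braid on $m$ strands, then $b(L,w)\le6m(m-1)$.
\end{corollary}

The hypothesis on the weights is necessary. Already for $n=3$, there is no bound if two of the three weights agree. The bound in Corollary~\ref{BridgeCor} must also grow with $m$, since $b\ge m-1$ occurs. Both facts are proved in Proposition~\ref{LimitsProp}. We do not claim that the constants $3$ and $6n(n-1)$ are optimal.

\medskip
\noindent{\bf Earlier work.} Theorem~\ref{RationalThm} is a counterpart of results about knots. Alishahi and Dowlin \cite{AD} bounded the unknotting number by the torsion order of Lee's deformation, and Iltgen, Lewark and Marino \cite{ILM} extended this to proper rational replacements. Eftekhary did the same in knot Floer homology, first for two strands and then for any number \cite{Ef1,Ef2}, generalizing the bridge number bound of Juh\'asz, Miller and Zemke \cite{JMZ}. As in \cite{Ef2}, our maps come from the top classes of the link formed by the two tangles and of its mirror. Those papers treat different deformations, and bound the composite of the two maps by arguments that do not apply here. Indeed, Proposition~\ref{LimitsProp} shows that $b$ is not bounded in terms of the bridge number alone. Theorem~\ref{TrivialThm} was suggested instead by Viterbo's conjecture on uniform bounds for Lagrangian spectral norms, in the cases proved by Shelukhin \cite{Sh} and by Guillermou and Vichery \cite{GV}. We use nothing from symplectic topology.

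We work with a curved version of the deformation for tangles. It was anticipated in \cite{BS}, developed for Khovanov--Rozansky homology by Gorsky and Hogancamp \cite{GH}, and set up in Bar-Natan's framework by Sano \cite{Sa1,Sa2}. We claim no novelty for \S\ref{sec:const}, which gives short proofs of the parts we need.

\medskip
\noindent{\bf Outline.} In \S\ref{sec:const} we define the complex of a weighted tangle and express $b$ as a torsion order. In \S\ref{sec:rat} we prove Theorem~\ref{RationalThm}, and in \S\ref{sec:triv} we prove Theorem~\ref{TrivialThm}. In \S\ref{sec:long} we construct long differentials and prove Theorem~\ref{SharpThm}. Finally, \S\ref{sec:ex} contains two computations and the questions that remain.

\section{The deformed complex}\label{sec:const}

\subsection{A review of the construction}

We use Bar-Natan's category of dotted cobordisms \cite{BN}, in which two dots on one component give zero, with coefficients in $R[y]$. A circle is assigned the module with basis $1,x$, and $X_p$ denotes a dot at the point $p$.

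Overall shifts do not matter to us, so we do not normalize gradings. A resolution with $i$ one-smoothings is shifted by $(h,q)=(i,i)$. A saddle has $q$-degree $-1$, a dot has $q$-degree $-2$, and $y$ has bidegree $(2,2)$. Put
\[ \ell=h-q,\qquad \delta=q-2h. \]
Thus $y$ preserves $\ell$ and lowers $\delta$ by $2$. On a closed diagram, the $\ell$-degree of a generator is the number of circles labelled $x$ minus the number labelled $1$. For an oriented diagram with $n_-$ negative crossings, the usual normalized gradings are $h-n_-$ and $\ell-\text{writhe}$.

Let $T$ be a weighted tangle diagram in a disk, shaded like a checkerboard. Consider an end $p$ of a strand, leaving either a crossing or the disk. Set $\epsilon_p=1$ if the region on its left is shaded, and $\epsilon_p=-1$ otherwise. At a crossing, let $s$ be the common sign of the two ends of the over-strand, and put $c=s\,(w_{\rm over}-w_{\rm under})$. The complex of the crossing consists of its smoothings $\Gamma_0,\Gamma_1$, with the maps
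\[ S:\Gamma_0\to\Gamma_1,\qquad yc\,S:\Gamma_1\to\Gamma_0, \]
where $S$ is the saddle. Let $(C(T),\partial)$ be the planar tensor product of these, with Koszul signs. The map $\partial$ has bidegree $(1,0)$.

By neck cutting, $S^2$ is the sum of the dots at the two ends of either strand. So at one crossing $\partial^2=y\sum\epsilon_pw_pX_p$, summed over the four ends. The two ends of an edge have opposite signs, and hence for the whole diagram
\[ \partial^2=y\sum_{p\in\partial T}\epsilon_pw_pX_p. \]
For a closed diagram $\partial^2=0$. In that case $s$ is a sign assignment in the sense of \cite{BS}, and setting $y=1$ gives the filtered complex defined there. Setting $y=0$ gives Khovanov's complex.

\subsection{Torsion and collapse}

An element of an $R[y]$-module is \emph{torsion} if a power of $y$ kills it.

\begin{lemma}\label{TorsionLem}
The number $b(L,w)$ is the least $k\geq 0$ such that $y^k$ kills all torsion in $H=H(C(L))$.
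\end{lemma}

\begin{proof}
The complex $C(L)$ is the Rees complex of the filtered complex, so the spectral sequence comes from the exact couple $H\xrightarrow{y}H\to Kh(L)\to H$. The image of $d_j$ is therefore isomorphic to
\[ (\ker y\cap y^{j-1}H)/(\ker y\cap y^jH). \]
Since $h$ is bounded below on $H$, we have $\bigcap_j y^jH=0$. So $d_j=0$ for all $j>k$ exactly when $\ker y\cap y^kH=0$.
\end{proof}

\begin{lemma}\label{VanishLem}
Let $C$ be a finitely generated free bigraded complex over $R[y]$, and let $\widehat H=H(C/yC)$.
\begin{enumerate}
\item If $\widehat H$ vanishes for $h<h_0$, or in a given $\ell$-degree, then so does $H(C)$.
\item If $\widehat H$ vanishes for odd $h$, then so does $H(C)$. In this case $H(C)$ has no torsion and maps onto $\widehat H$.
\item If $\widehat H$ vanishes for $\delta<\delta_0$, then $H(C)\to H(C)[y^{-1}]$ is onto in $\delta$-degree $\delta_0$.
\end{enumerate}
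\end{lemma}

\begin{proof}
By the long exact sequence, multiplication by $y$ is onto in every bidegree where $\widehat H$ vanishes. This gives (3). It also gives the vanishing statements, because $h$ is bounded below. In (2), the connecting maps then vanish.
\end{proof}

If the two weights at a crossing differ by a unit, then changing the crossing does not change the complex once $y$ is inverted \cite{BS}. Indeed, the change exchanges the two smoothings and preserves $c$. An isomorphism, up to shift, is given by $1$ on $\Gamma_0$ and $yc$ on $\Gamma_1$. It preserves $\ell$.

\begin{lemma}\label{RangeLem}
Suppose that a link diagram has $m$ unknotted components and generic weights. Let $\omega$ be the sum of the writhes of its components. Then every homology class with $|\ell-\omega|>m$ is torsion.
\end{lemma}

\begin{proof}
Change crossings so that the components are stacked one above another. The result is a diagram of the unlink with writhe $\omega$. Its Khovanov homology lies in the range $|\ell-\omega|\le m$, so Lemma~\ref{VanishLem}(1) applies.
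\end{proof}

\subsection{Maps between tangles}

Suppose that $T$ and $T'$ have the same endpoints, with the same weights and signs there. Dots at endpoints commute with all cobordisms, so the morphisms from $C(T)$ to $C(T')$ form a chain complex $\Hom(T,T')$. A \emph{map} is a cycle in this complex. Gluing on a further diagram carries maps to maps and homotopies to homotopies.

Let $\overline T$ be the reflection of $T$ in the boundary circle, and let $2n$ be the number of endpoints. For crossingless diagrams, $\Hom(\Gamma,\Gamma')$ is the module of the circles $\overline\Gamma\cup\Gamma'$, with $q$ shifted by $-n$. Reflecting a crossing exchanges its smoothings and negates $c$, and with the Koszul signs this is the effect of dualizing its complex. Hence, up to shift,
\begin{equation}\label{HomEq}
\Hom(T,T')\cong C(\overline T\cup T').
\end{equation}

The \emph{standard} tangle is the crossingless one whose arcs join adjacent endpoints $p_i,p_i'$. Its endomorphism ring is $R[y][X_1,\dots,X_n]/(X_1^2,\dots,X_n^2)$. Any replacement can be drawn inside a disk so that the tangle being removed is standard.

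\begin{lemma}\label{TrivialLem}
Let $T$ be standard, and let $T'$ be a trivial tangle joining the same pairs of endpoints.
\begin{enumerate}
\item $H(\End T')$ has no torsion, and vanishes unless $h$ is even and nonnegative. The same holds for the homology of $\End T'/X_p\End T'$, for any endpoint $p$.
\item If the weights of any two arcs differ by a unit, there is a homogeneous homotopy equivalence $\varphi:C(T)[y^{-1}]\to C(T')[y^{-1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The link $\overline{T'}\cup T'$ is an unlink. Its unreduced and reduced Khovanov homologies lie in a single $h$-degree, which must be the degree $0$ of the identity. So (1) follows from \eqref{HomEq} and Lemma~\ref{VanishLem}.

For (2), change crossings so that the arcs of $T'$ are stacked. Each arc is unknotted, so we may assume that $T'$ is isotopic to $T$. By \cite{BN}, the two complexes are then homotopy equivalent modulo $y$, up to a shift. After making that shift, the Hom complexes modulo $y$ have homology only in $h=0$. By Lemma~\ref{VanishLem}(2), the equivalence and its inverse lift to maps $f$ and $g$. The classes of $gf-\id$ and $fg-\id$ are divisible by $y$ and have $h=0$, so they vanish by (1).
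\end{proof}

\begin{lemma}\label{FactorLem}
Let $L$ and $L'$ agree outside a disk, in which they are $T$ and $T'$. Suppose that $y^N\id_{T'}\simeq\sum_jg_jf_j$ for some maps $f_j:T'\to T$ and $g_j:T\to T'$. Then $b(L',w)\le b(L,w)+N$.
\end{lemma}

\begin{proof}
Glue on the rest of the diagram. If $z\in H(C(L'))$ is torsion, then so is each $f_j(z)$, and $y^{b(L,w)}$ kills these by Lemma~\ref{TorsionLem}. Hence $y^{b(L,w)+N}z=0$.
\end{proof}

\section{The rational splitting number}\label{sec:rat}

We use the following theorem of Lee \cite{Lee}, in the form given by Manolescu and Ozsv\'ath \cite[Theorem 1]{MO}: the reduced integral Khovanov homology of a non-split alternating link is free and lies in a single $\delta$-degree.

\begin{proposition}\label{RationalProp}
Let $T$ be the standard tangle with two arcs, whose weights differ by a unit. Let $T'$ be a rational tangle joining the same pairs of endpoints, and not isotopic to $T$. Then there are maps $f:T\to T'$ and $g:T'\to T$ with
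\[ gf\simeq y^N\id,\qquad fg\simeq y^N\id, \]
where $N=1$ if $2=0$ in $R$, and $N=3$ otherwise.
\end{proposition}

\begin{proof}
Put $K=\Hom(T,T')$ and $K'=\Hom(T',T)$, and fix an endpoint $p$. By \eqref{HomEq}, these are the complexes of a two-bridge link and of its mirror. The link is not the unlink, since $T'$ and $T$ have different slopes, so it is non-split and alternating.

Therefore $K/(y,X_p)K$ has homology in a single $\delta$-degree $\delta_0$. The complex $K/yK$ is an extension of two copies of $K/(y,X_p)K$, so its homology lies in degrees $\delta_0$ and $\delta_0-2$. Define $\delta_0'$ in the same way from $K'$. Modulo $y$, the complex $K'$ is the dual of $K$ with $q$ shifted by $-4$. This duality sends $\delta$ to $-4-\delta$, and so
\begin{equation}\label{DualEq}
\delta_0+\delta_0'=-2.
\end{equation}

Let $\varphi$ be as in Lemma~\ref{TrivialLem}. All $\delta$-degrees in $K$ have the same parity. So for some $i\in\Z$ the class $y^i\varphi$ has degree $\delta_0-2$, and by Lemma~\ref{VanishLem}(3) it comes from a class $f\in H(K)$. Likewise, some $y^{i'}\varphi^{-1}$ comes from a class $g\in H(K')$ of degree $\delta_0'-2$.

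After $y$ is inverted, both composites equal $y^{i+i'}\id$. Their $\delta$-degree is $-6$ by \eqref{DualEq}, so $i+i'=3$. Since $H(\End T)$ and $H(\End T')$ have no torsion, the equalities already hold before $y$ is inverted.

Now suppose that $2=0$. Following Shumakovitch \cite{Shu}, let $\nu$ be the operator on $K$ that sums over all ways of changing one label $x$ to $1$. It commutes with every merge and every split, and hence with $\partial$. It satisfies $\nu^2=0$ and $\nu X_p+X_p\nu=1$. Thus, as complexes,
\[ K=\ker\nu\oplus X_p\ker\nu,\qquad \ker\nu\cong K/X_pK. \]
Composition with $\varphi$ identifies $H(K)[y^{-1}]$ with $\End(T)[y^{-1}]$. In particular, this module has nothing in $\ell$-degrees below that of $\varphi$. Since $X_p$ raises $\ell$, the component of $\varphi$ in the second summand is zero.

We may therefore apply Lemma~\ref{VanishLem}(3) to $\ker\nu$, and choose $f$ in degree $\delta_0$. In the same way we may choose $g$ in degree $\delta_0'$. The composites now have degree $-2$, so $N=1$.
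\end{proof}

\begin{proof}[Proof of Theorem~\ref{RationalThm}]
If the two tangles are isotopic, there is nothing to prove. Otherwise, combine Proposition~\ref{RationalProp} with Lemma~\ref{FactorLem}, in both directions. A completely split link has a diagram in which $\partial$ does not involve $y$, so it has $b=0$. The last assertion follows by induction on $\Spq(L)$.
\end{proof}

\section{Replacing trivial tangles}\label{sec:triv}

In this section $R$ is a field, $T$ is the standard tangle with $n\ge2$ arcs of distinct weights, and $T'$ is a trivial tangle joining the same pairs of endpoints. We will factor a power of $y$ through $T$ one pair of endpoints at a time.

\subsection{Twisting two endpoints}

Fix $i$, and write $p=p_i$ and $p'=p_i'$. Let $\sigma$ be a crossing, attached to the outside of a tangle at $p$ and $p'$. Its $0$-smoothing is the identity $\mathbf 1$, and its $1$-smoothing is the cup-cap diagram $e=e_i$. The two weights at $\sigma$ agree, so its complex is the undeformed one, $\mathbf1\xrightarrow{S}e$.

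Recall the reduced form of the complex of a twist region \cite{Kh,CK,Roz}. The complex of $\sigma^j$ is homotopy equivalent to
\[ B_j=\Bigl(\mathbf1\xrightarrow{\;S\;}e\xrightarrow{X_{\rm out}-X_{\rm in}}e\xrightarrow{X_{\rm out}+X_{\rm in}}\cdots\longrightarrow e\Bigr). \]
There are $j$ copies of $e$, and the dots lie on its outer and inner arcs. The equivalence is built inductively. The complex $B_j\sigma$ is the shifted cone of $B_j\to B_je$, and $B_je$ retracts onto one copy of $e$. This construction identifies the truncation $B_{j+1}\to B_j$ with the projection that takes the $0$-smoothing of the new crossing.

Let $\pi_j:B_jT'\to T'$ be the projection onto the first term, and put
\[ Q_j=\Hom(B_jT',T'). \]
Truncation gives inclusions $\End T'=Q_0\subset Q_1\subset\cdots$, which carry the identity to the cycles $\pi_j$. Let $Q_\infty$ be the union. Writing out the components of a null-homotopy shows that
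\begin{equation}\label{NullEq}
y^N\pi_1\simeq0\quad\Longleftrightarrow\quad y^N\id_{T'}\simeq g\circ S\ \text{ for some map } g:eT'\to T'.
\end{equation}

The distinctness of the weights is exploited in the next lemma. Put $t=2n-2$.

\begin{lemma}\label{SweepLem}
We have $y^t\pi_2\simeq0$.
\end{lemma}

\begin{proof}
We first show that $\pi_1$ is torsion. By Lemma~\ref{TrivialLem}(2), it is enough to check this with $T$ in place of $T'$. There the saddle $T\to eT$ splits off a circle, and capping the circle is a left inverse. So $\pi_1\simeq0$ for $T$, by \eqref{NullEq}. It follows that $\pi_2$ is torsion too.

By \eqref{HomEq}, $Q_2$ is equivalent to the complex of the link $\Lambda=\overline{\sigma^2T'}\cup T'$. This link has $n$ components, with distinct weights. It consists of two copies of $T'$ joined by a braid in $S^2\times[0,1]$. Number the strands of that braid starting with $p,p'$, so that $\sigma=\sigma_1$. In the braid group of the sphere,
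\[ \sigma_1^{-2}=\sigma_2\sigma_3\cdots\sigma_{2n-1}^2\cdots\sigma_3\sigma_2. \]
On the right, the strand through $p'$ encircles the other $2n-2$ strands, all of which belong to other components. Changing $2n-2$ crossings makes this braid trivial and turns $\Lambda$ into the unlink $\overline{T'}\cup T'$.

Hence $\Sp(\Lambda)\le t$. By Theorem~\ref{BSThm} and Lemma~\ref{TorsionLem}, $y^t$ kills all torsion in $H(Q_2)$.
\end{proof}

The link behind $Q_1$ is not visibly close to a split link. We reach it through the infinite twist.

\begin{proposition}\label{CapProp}
The map $y^{3t}\id_{T'}$ factors through $eT'$ up to homotopy.
\end{proposition}

\begin{proof}
Put $P=Q_\infty/Q_0$ and $P'=Q_\infty/Q_1$. All these complexes are free over $R[X_p]/(X_p^2)$, and we write a tilde for the quotient by $X_p$. The words even and odd refer to $h$.

Attach $\sigma^j$ to the null-homotopy of Lemma~\ref{SweepLem}. We find that $y^t$ times the truncation $B_{j+2}T'\to B_jT'$ is null-homotopic. So $y^t$ times the inclusion $Q_j\to Q_{j+2}$ is null-homotopic, by a homotopy that commutes with $X_p$. Every class in $H(\widetilde Q_\infty)$ comes from some $\widetilde Q_j$, and therefore
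\[ y^tH(\widetilde Q_\infty)=0. \]
By Lemma~\ref{TrivialLem}(1), $\widetilde Q_0$ has no odd homology. The sequence $0\to\widetilde Q_0\to\widetilde Q_\infty\to\widetilde P\to0$ then gives
\[ y^tH^{\rm even}(\widetilde P)=0. \]

The complex $P$ is an infinite string of copies of $\Hom(eT',T')$, joined by the maps $X_{\rm out}\mp X_{\rm in}$, and $P'$ is the same string without its first term. The outer arc of $e$ contains $p$, so $X_{\rm out}=X_p$. Modulo $X_p$, all the joining maps thus agree up to sign. It follows that $\widetilde P'$ is isomorphic to $\widetilde P$ with $h$ shifted by one, and so $y^tH^{\rm odd}(\widetilde P')=0$. From the sequence $0\to\widetilde P'\xrightarrow{X_p}P'\to\widetilde P'\to0$ we obtain
\[ y^{2t}H^{\rm odd}(P')=0. \]

Finally, the class $y^t\pi_1\in H^0(Q_1)$ dies in $Q_\infty$, by Lemma~\ref{SweepLem}. It therefore lies in the image of $H^{-1}(P')$. Hence $y^{3t}\pi_1\simeq0$, and \eqref{NullEq} finishes the proof.
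\end{proof}

\subsection{Proof of Theorem~\ref{TrivialThm}}

The case $n=1$ is trivial, so let $n\ge2$. The diagrams $e_1,\dots,e_n$ are attached at disjoint pairs of endpoints. Attach $e_1,\dots,e_{i-1}$ to the factorization of Proposition~\ref{CapProp} for the $i$th pair. This shows that $y^{3t}$ times the identity of $e_1\cdots e_{i-1}T'$ factors through $e_1\cdots e_iT'$. Putting these together, and setting
\[ N=3tn=6n(n-1), \]
we see that $y^N\id_{T'}$ factors through $e_1\cdots e_nT'$.

That diagram is the disjoint union of $T$ and the closed diagram $\overline T\cup T'$. Its complex is $C(T)\otimes V$, where $V$ is a finitely generated free graded complex over $R[y]$. Since $R$ is a field, $V$ is a direct sum of shifted copies of $R[y]$ and of complexes $R[y]\xrightarrow{y^a}R[y]$.

On a summand of the second kind, $y^a$ is null-homotopic. The part of the factorization that passes through such a summand is therefore a torsion class in $H(\End T')$, and it vanishes by Lemma~\ref{TrivialLem}(1). What remains is a homotopy $y^N\id_{T'}\simeq\sum_jg_jf_j$ as in Lemma~\ref{FactorLem}. Hence $b(L',w)\le b(L,w)+N$. The opposite inequality follows by redrawing the ball so that the other tangle is standard. \qed

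\begin{proof}[Proof of Corollary~\ref{BridgeCor}]
A bridge sphere cuts $L$ into two trivial tangles, each containing one arc of every component. Replacing one of them by the reflection of the other gives the unlink, which has $b=0$.
\end{proof}

\section{Long differentials}\label{sec:long}

\subsection{A class that survives}

We read braids from top to bottom and close them to the left. The $0$-smoothing of $\sigma_i$ is the identity, as is the $1$-smoothing of $\sigma_i^{-1}$. The next lemma is an explicit form of the splitting map of \cite{GH}.

\begin{lemma}\label{ClaspLem}
For any two weights, there is a map $g:\sigma^2\to\mathbf1$ of bidegree $(0,0)$ that is the identity on the resolution $00$.
\end{lemma}

\begin{proof}
The two crossings have coefficients $c$ and $-c$. The resolutions $10$ and $01$ are copies of $e$, and $11$ is $e$ together with a circle. Let $g$ be zero on $10$ and $01$. On $11$, let it cap off the circle and then apply $ycS$.

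We must check that $g\partial=0$, and this is clear on $00$ and $11$. Splitting off a circle and then capping it is the identity. So on $10$, the edges to $00$ and $11$ contribute $ycS$ and $-ycS$. On $01$ they contribute $-ycS$ and $ycS$.
\end{proof}

Let
\[ J_m=\sigma_m\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_m \]
be the pure braid in which strand $m+1$ encircles the first $m$ strands. For a closed braid, let $\psi$ be Plamenevskaya's chain \cite{Pl}: take the identity smoothing at every crossing, and label every circle $x$.

\begin{lemma}\label{PsiLem}
Let $\beta$ be a product of $k\ge1$ braids of the form $J_m$ with $m\ge2$. Weight its strands so that the first two have the same weight. Then in the complex of the closure of $\sigma_1^{-1}\beta$, the chain $\psi$ is a cycle and $y^{k-1}[\psi]\ne0$.
\end{lemma}

\begin{proof}
The crossing $\sigma_1^{-1}$ has $c=0$. Its $1$-smoothing therefore gives a subcomplex $C_1$, which is the complex of the closure of $\beta$. The quotient $C_0$ is the complex of the closure of $e\beta$, where $e$ is the cup-cap on the first two strands. Give $C_0$ and $C_1$ the gradings of their own cubes, so that the connecting map $H(C_0)\to H(C_1)$ preserves $h$.

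The chain $\psi$ lies in $C_1$ and has $h=0$. It is a cycle, because every edge leaving its resolution merges two circles labelled $x$.

Apply Lemma~\ref{ClaspLem} repeatedly to each factor $J_m$, starting with the central $\sigma_1^2$ and working outward. This gives a chain map from $C_1$ to the complex of the trivial closed braid, taking $\psi$ to $x\otimes\dots\otimes x$. Hence $y^j[\psi]\ne0$ in $H^{2j}(C_1)$ for all $j$.

Now orient the closure of $e\beta$ by reversing the first strand. Each factor $J_m$ then has exactly two negative crossings, so $n_-=2k$. Sliding the cup through $\beta$ shows that this oriented link is the split union of an unknot and a closed positive braid. Its normalized Khovanov homology thus vanishes in negative homological degrees. By Lemma~\ref{VanishLem}(1), $H^h(C_0)=0$ for $h<2k$. So $y^{k-1}[\psi]$, which has $h=2k-2$, is not in the image of the connecting map.
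\end{proof}

\subsection{Proof of Theorem~\ref{SharpThm}}

Let $\rho$ be the tangle on the first two strands made of two copies of the crossing $\sigma_1$ placed side by side, with the right ends of the first joined to the left ends of the second. Thus $\rho$ is a cup hooked through a cap. Its all-$0$ resolution consists of two vertical strands with a small circle between them. Define $M_k$ to be the closure of the four-strand tangle
\[ \sigma_1^{-1}\,\sigma_2\,\rho\,J_3^{\,k}. \]
The first three strands close up to one component, and the fourth strand to another.

\smallskip
\noindent\textbf{The upper bound.} In each factor $J_3$, change one crossing of the central $\sigma_1^2$. These $k$ crossings are between different components. After cancelling, $J_3$ has become $\sigma_3\sigma_2^2\sigma_3$, which does not involve the first strand.

The innermost region of the closure is now a bigon, whose corners are $\sigma_1^{-1}$ and the left crossing of $\rho$. These cancel by a Reidemeister II move. After that, $\sigma_2$ and the right crossing of $\rho$ bound a bigon, and they cancel by a second such move. What remains is the closure, on strands $2,3,4$, of a cup-cap on strands $2,3$ followed by $(\sigma_3\sigma_2^2\sigma_3)^k$. Sliding the cup through the braid shows that this is the two-component unlink.

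Hence $\Sp(M_k)\le k$. The same moves show that both components of $M_k$ are unknots, drawn with writhe $0$.

\smallskip
\noindent\textbf{The lower bound.} Take the $1$-smoothing at the crossing $\sigma_1^{-1}$ and the $0$-smoothing everywhere else. This resolution has five circles: the four closed strands and the small circle in $\rho$. Let $z$ be the generator that labels all five $x$.

Every $0$-smoothed crossing joins two different circles, and the crossing $\sigma_1^{-1}$ has $c=0$. So $z$ is a cycle. It has $\ell=5$, so it is torsion by Lemma~\ref{RangeLem}.

The crossing $\sigma_2$ and the two crossings of $\rho$ also have $c=0$. Projecting onto their $0$-smoothings is therefore a chain map. Follow it by capping off the small circle. The composite lands in the complex of the closure of $\sigma_1^{-1}J_3^k$, and takes $z$ to $\pm\psi$. By Lemma~\ref{PsiLem}, $y^{k-1}[z]\ne0$. So $b(M_k,w)\ge k$ by Lemma~\ref{TorsionLem}.

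\smallskip
Theorem~\ref{BSThm} now gives $b(M_k,w)=\Sp(M_k)=k$. Taking $R=\F_2$ in Theorem~\ref{RationalThm} gives $k\le\Spq(M_k)\le\Sp(M_k)=k$. \qed

\subsection{The limits of Theorem~\ref{TrivialThm}}

\begin{proposition}\label{LimitsProp}
Let the weights be generic.
\begin{enumerate}
\item The closure $L_k$ of the $3$-braid $\sigma_1^{-1}J_2^k$ has $b\ge k$. It is obtained from the two-component unlink by a single $3$-strand replacement.
\item For $m\ge2$, the closure $N_m$ of $\sigma_1^{-1}J_2J_3\cdots J_m$ has $m$ components, bridge number $m$, and $b\ge m-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases the components are unknots, their writhes add up to $-1$, and the braid has one more strand than the link has components. Since $\ell(\psi)$ is the number of strands, $\psi$ is torsion by Lemma~\ref{RangeLem}. Lemma~\ref{PsiLem} then gives both bounds on $b$.

The replacement in (1) exchanges the trivial braid for $J_2^k$. For (2), note that $N_2$ is the closed $2$-braid $\sigma_1^{-1}$ together with its axis. This is a $(2,4)$ torus link, which has a two-bridge presentation. Since $\sigma_1^2J_2\cdots J_m$ is the full twist, $N_m$ is obtained from $N_2$ by replacing the axis with $m-1$ parallel copies. It therefore has a presentation with $m$ bridges.
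\end{proof}

\section{Sample computations}\label{sec:ex}

\noindent{\bf Characteristic zero.} The link $T(2,6)$ has $\Spq=1$, but $b=2$ over $\Q$. To see this, use the standard six-crossing positive diagram. By \cite{Kh}, its rational homology has one generator in each of the unnormalized bidegrees
\[ (0,-2),\ (0,0),\ (2,2),\ (4,6),\ (3,6),\ (6,10),\ (5,10),\ (6,12). \]
The last four have $\ell=-3,-4,-5,-6$, and the others have $\ell\ge-2$. By Lemma~\ref{RangeLem}, the last four do not survive. The differential $d_j$ has bidegree $(1-2j,-2j)$ and raises $\ell$ by one. So $d_1$ must take $(6,12)$ to $(5,10)$, and $d_2$ must take $(6,10)$ to $(3,6)$. Thus the best constant in Theorem~\ref{RationalThm} that is valid for all rings is $2$ or $3$.

\medskip
\noindent{\bf Linking number zero.} Replace one crossing between the two components of $M_k$ by a suitable odd number of half twists, so that the linking number becomes zero. This is a single rational replacement, and the components remain unknots. By Theorem~\ref{RationalThm}, the new link has $b\ge k-1$ over $\F_2$. So the spectral sequence bound on $\Sp$ can exceed the linking number bound by any amount.

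\medskip
Corollary~\ref{BridgeCor} and Proposition~\ref{LimitsProp} leave a gap that we have not been able to close.

\begin{question}
Over a field, with generic weights, the largest value of $b$ on $m$-component links of bridge number $m$ lies between $m-1$ and $6m(m-1)$. Does it grow linearly in $m$?
\end{question}

\appendix
\section{Index of notation}

\begin{center}
\begin{tabular}{ll}
$b(L,w)$ & length of the longest nonzero differential\\
$\Sp$, $\Spq$ & splitting number and rational splitting number\\
$(C(T),\partial)$ & the deformed complex over $R[y]$\\
$h,\ q,\ \ell=h-q,\ \delta=q-2h$ & unnormalized gradings\\
$S$, $X_p$ & saddle, and dot at $p$\\
$c$ & signed difference of the weights at a crossing\\
$\overline T$ & reflection of $T$ in the boundary\\
$e$, $B_j$ & cup-cap diagram, and reduced complex of $\sigma^j$\\
$J_m$ & braid in which strand $m+1$ encircles the first $m$\\
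$\psi$ & Plamenevskaya's chain
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{AD} A.~Alishahi and N.~Dowlin, \emph{The Lee spectral sequence, unknotting number, and the knight move conjecture}, Topology Appl. 254 (2019), 29--38.

\bibitem{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005), 1443--1499.

\bibitem{BS} J.~Batson and C.~Seed, \emph{A link splitting spectral sequence in Khovanov homology}, Duke Math. J. 164 (2015), 801--841; arXiv:1303.6240.

\bibitem{CFP} J.~C.~Cha, S.~Friedl and M.~Powell, \emph{Splitting numbers of links}, Proc. Edinb. Math. Soc. 60 (2017), 587--614.

\bibitem{CCZ} D.~Cimasoni, A.~Conway and K.~Zacharova, \emph{Splitting numbers and signatures}, Proc. Amer. Math. Soc. 144 (2016), 5443--5455.

\bibitem{CK} B.~Cooper and V.~Krushkal, \emph{Categorification of the Jones--Wenzl projectors}, Quantum Topol. 3 (2012), 139--180.

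\bibitem{Ef1} E.~Eftekhary, \emph{Rational tangle replacements and knot Floer homology}, arXiv:2203.09319.

\bibitem{Ef2} E.~Eftekhary, \emph{Tangle replacements and knot Floer homology torsions}, arXiv:2410.13283.

\bibitem{GH} E.~Gorsky and M.~Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. 26 (2022), 587--678.

\bibitem{GV} S.~Guillermou and N.~Vichery, \emph{Viterbo's spectral bound conjecture for homogeneous spaces}, arXiv:2203.13700.

\bibitem{ILM} D.~Iltgen, L.~Lewark and L.~Marino, \emph{Khovanov homology and rational unknotting}, arXiv:2110.15107.

\bibitem{JMZ} A.~Juh\'asz, M.~Miller and I.~Zemke, \emph{Knot cobordisms, bridge index, and torsion in Floer homology}, arXiv:1904.02735.

\bibitem{Kh} M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000), 359--426.

\bibitem{Lee} E.~S.~Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. 197 (2005), 554--586.

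\bibitem{LS} R.~Lipshitz and S.~Sarkar, \emph{Khovanov homology detects split links}, arXiv:1910.04246.

\bibitem{MO} C.~Manolescu and P.~Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of G\"okova Geometry-Topology Conference 2007, 60--81.

\bibitem{Pl} O.~Plamenevskaya, \emph{Transverse knots and Khovanov homology}, Math. Res. Lett. 13 (2006), 571--586.

\bibitem{Roz} L.~Rozansky, \emph{An infinite torus braid yields a categorified Jones--Wenzl projector}, Fund. Math. 225 (2014), 305--326.

\bibitem{Sa1} T.~Sano, \emph{A $y$-ification of Khovanov homology}, arXiv:2602.17435.

\bibitem{Sa2} T.~Sano, \emph{$y$-ified Khovanov homology, Koszul duality, and knot concordance}, arXiv:2612.02249.

\bibitem{Sh} E.~Shelukhin, \emph{Symplectic cohomology and a conjecture of Viterbo}, arXiv:1904.06798.

\bibitem{Shu} A.~Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. 225 (2014), 343--364.

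\bibitem{XZ} Y.~Xie and B.~Zhang, \emph{Classification of links with Khovanov homology of minimal rank}, arXiv:1909.10032.

\end{thebibliography}

\end{document}
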